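\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,noend,ruled]{algorithm2e}
\usepackage{fullpage,xspace}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\Gain}{\mathsf{Gain}}
\newcommand{\Alive}{\mathsf{Alive}}
\newcommand{\claim}{\mathtt{claim}}
\newcommand{\packet}{\mathtt{packet}}
\newcommand{\avail}{\mathtt{avail}}
\newcommand{\SlotHedge}{\textnormal{\textsc{SlotHedge}}\xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Packet Scheduling with Agreeable Deadlines:\\ Beyond the $4/3$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online packet scheduling, weighted packets with deadlines arrive over time,
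and one packet can be transmitted in each step. The deadlines are agreeable if
a packet that is released later never expires earlier. For such instances
Je\.z (STACS~2010) gave a $4/3$-competitive randomized algorithm and left open
the gap to the lower bound of $5/4$. We give the first algorithm that beats
$4/3$. Its competitive ratio is $100/79<1.266$, which removes four fifths of
the gap and shows that an oblivious adversary is strictly weaker than an
adaptive one on these instances. The guarantee holds at every point in time,
and no algorithm with that property has a ratio below $1.259$. We build on an
idea of Fahrbach and Zadimoghaddam from online weighted matching: two
candidates are chosen deterministically, and the choice between them is
correlated with earlier coin flips. A related construction handles arbitrary
deadlines on a link of large bandwidth, where it lowers the ratio from
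$e/(e-1)\approx1.582$ to $e/2+o(1)\approx1.359$.
\end{abstract}

\tableofcontents

\section{Introduction}

A network switch that receives more traffic than its outgoing link can carry
has to decide which packets to forward. Hajek~\cite{Haj01} and Kesselman et
al.~\cite{KLM04} proposed what is now the standard model for this decision.
Each packet has a release time, a deadline and a weight. In every step the
switch transmits at most one pending packet, without knowing the future
arrivals, and it tries to maximize the total weight transmitted. The
deterministic problem is fully understood: Vesel\'y et al.~\cite{VCJS22} proved
that the optimal competitive ratio is $\phi\approx1.618$.

Much less is known about randomized algorithms. The difficulty is visible with
two packets, a light one that expires now and a heavy one that can wait.
Sending the heavy packet loses the light one. Sending the light packet is a
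mistake if the next step brings better traffic. A randomized algorithm hedges
between these options, but afterwards the heavy packet is in its buffer only
with some probability, and later decisions have to cope with this uncertainty.

\textbf{Agreeable Deadlines.}
An instance is \emph{agreeable} if a packet released strictly later than
another never has an earlier deadline. This is the case whenever all packets
have the same lifespan~$s$ (\emph{$s$-uniform} instances). It is also the case
when all lifespans are at most two (\emph{$2$-bounded} instances), so the class
contains the instances behind the classical lower bounds: $\phi$ for
deterministic algorithms~\cite{Haj01}, $5/4$ for randomized algorithms against
an oblivious adversary~\cite{CF03}, and $4/3$ against an adaptive online
adversary~\cite{BCJ11}. Je\.z~\cite{Jez10} gave a $4/3$-competitive algorithm
for agreeable instances against an oblivious adversary, and posed the gap
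between $5/4$ and $4/3$ as an open problem. To our knowledge neither bound has
moved since.

\subsection{Our Contributions}

We present the algorithm \SlotHedge and use it to show that $4/3$ is not the
right answer. Call an algorithm \emph{$R$-competitive at all times} if, for
every $T$, its expected gain in the first $T$ steps is at least $1/R$ times the
best possible gain in those steps. This implies that it is $R$-competitive.

\begin{theorem}\label{thm:main}
There is a randomized algorithm for packet scheduling with agreeable deadlines
that is $100/79$-competitive at all times against an oblivious adversary.
\end{theorem}

\noindent
Since $100/79<1.266$, the theorem separates the oblivious adversary from the
adaptive one on agreeable instances. It does not determine the optimal ratio,
which now lies in $[1.25,\,1.266]$. Our second result shows that most of the
remaining gap is out of reach for any guarantee of the same kind.

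\begin{theorem}\label{thm:lower}
No randomized algorithm is $1.259$-competitive at all times on agreeable
instances.
\end{theorem}

The idea behind \SlotHedge comes from the algorithm of Fahrbach and
Zadimoghaddam~\cite{FZ17} for online weighted bipartite matching. Their
algorithm picks two candidates using only quantities that do not depend on its
coin flips. It then consults an earlier flip to choose between them, in a way
that keeps the dependencies from spreading. We need two ingredients to carry
this over to scheduling. The first is a table of deterministic \emph{claims},
which tracks the offline optimum and names the two candidates of each step.
The second is the observation that one of the two candidates always leaves the
system after the step. This lets us correlate the choice fully with the past
and still keep the surviving packets exactly independent.

Claims can also be defined for arbitrary deadlines. A step then has many
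candidates, which is harmless if packets may be split or if the link has large
\emph{bandwidth} $m$, meaning that it carries $m$ packets per step. The best
published ratio in both settings is $e/(e-1)\approx1.582$.

\begin{theorem}\label{thm:general}
For arbitrary deadlines, there is a deterministic $e/2$-competitive algorithm
for fractional packet scheduling. For bandwidth $m$ there is a randomized
integral algorithm with competitive ratio
$\frac{e}{2}\big/\big(1-\frac{1}{2\sqrt m}\big)$ against an oblivious
adversary. This is less than $e/(e-1)$ for all $m\ge13$.
\end{theorem}

\subsection{Related Works}

The closest work is that of Je\.z~\cite{Jez10}, whose algorithm randomizes
between the earliest and the heaviest packet of an optimal provisional
schedule. The insight that two candidates suffice for agreeable deadlines goes
back to the deterministic $\phi$-competitive algorithm of Li, Sethuraman and
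Stein~\cite{LSS05}. Those algorithms read the candidates off their own buffer.
Ours are determined by the input alone, and a candidate may already have been
sent. On $2$-bounded instances, Chin et al.~\cite{CCF06} attain the optimal
ratio $5/4$. We refer to~\cite{Gol10,Ves21} for surveys.

\textbf{Arbitrary Deadlines.}
The algorithm \textsc{RMix} of Chin et al.~\cite{CCF06} is
$e/(e-1)$-competitive, also against an adaptive adversary~\cite{BCJ11,Jez11}.
For bandwidth $m$, the same paper gives a deterministic algorithm whose ratio
tends to $e/(e-1)$ from above. The fractional problem has been studied as
scheduling with partial job values, again with upper bound
$e/(e-1)$~\cite{CF03,CEN03}.

\textbf{Correlated Selection.}
The technique of~\cite{FZ17} was developed into \emph{online correlated
selection} in~\cite{FHTZ22}, and was strengthened
in~\cite{GHH21,BC21,HPYZ26}. Gao et al.~\cite{GHH21} control dependencies by
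restricting them to a forest, and our independence lemma works for a similar
reason. Our selection rule is of the kind used by Buchbinder, Naor and
Wajc~\cite{BNW23} to round two-choice fractional matchings: it favors one
candidate when the other is unavailable, and tunes the probabilities to hit a
prescribed marginal. We do not use any of these results as a black box.

\section{Preliminaries}

An instance is a finite set of packets. Packet $p$ has an integer release time
$r_p\ge1$, an integer deadline $d_p\ge r_p$ and a weight $w_p>0$, all revealed
at the start of step $r_p$. A schedule sends each packet at most once, in a
step of its \emph{window} $[r_p,d_p]$, and sends at most one packet per step.
We use the word \emph{slot} for a step that is viewed as a place to store a
packet. Let $\OPT_T$ be the largest weight that a schedule can send in steps
$1,\dots,T$. Let $\Gain_t$ be the weight that the algorithm sends in step $t$,
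and let $\ALG_T=\sum_{t\le T}\Gain_t$. The instance is fixed before the
algorithm flips any coins. Random variables are set in sans serif, and $(x)^+$
denotes $\max\{x,0\}$.

Until Section~\ref{sec:general}, instances are agreeable: $r_p<r_q$ implies
$d_p\le d_q$. We process the packets of one step in order of nondecreasing
deadline, so the deadlines are nondecreasing along the whole processing order.
Splitting each step into $m$ steps preserves agreeability, so
Theorem~\ref{thm:main} extends to every bandwidth.

We fix the constants
\[
  c=0.79,\qquad \sigma=0.84,\qquad \mu=\frac{1}{1+\sigma}=\frac{25}{46},
\]
and define the \emph{availability function} $\alpha\colon[0,1]\to[0,1]$ by
\[
  \alpha(v)=\begin{cases}
    \sigma v & \text{if } 0\le v\le\mu,\\
    1-(1-v)/\sigma & \text{if } \mu\le v\le1.
  \end{cases}
\]
The two pieces agree at $\mu$ because $1-\sigma\mu=\mu$. We have $\alpha(0)=0$
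and $\alpha(1)=1$. Both slopes are at least $\sigma$, so
\begin{equation}\label{eq:slope}
  \alpha(v)-\alpha(y)\ge\sigma(v-y)\qquad\text{for } 0\le y\le v\le1.
\end{equation}
The quadratics $\sigma y(1-y)$ and $(1-(1-y)/\sigma)(1-y)$ both have maximum
$\sigma/4=0.21$, so
\begin{equation}\label{eq:cap}
  \alpha(y)(1-y)\le1-c\qquad\text{for } 0\le y\le1.
\end{equation}

\section{The \SlotHedge Algorithm}\label{sec:algorithm}

We first describe \SlotHedge (Algorithm~\ref{alg:main}) informally and state
the two lemmas that govern its use of randomness.
Section~\ref{sec:variables} lists its variables,
Sections~\ref{sec:caseone} and~\ref{sec:casetwo} explain the two cases of the
selection rule, and Section~\ref{sec:intuition} explains why the correlation is
needed.

Every future slot stores at most one packet and has a number called its claim.
The claim is the part of the packet's weight that the optimum may still
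collect. An arriving packet takes the slot with the smallest claim in its
window, provided that its weight is larger than that claim. In step $t$ there
are two candidates: the packet in the current slot $t$, and the packet in the
slot $h$ with the largest claim. We credit the optimum with the claim of $h$,
and then lower that claim to the claim of slot $t$. The algorithm responds by
sending the packet of $h$ with just enough probability to restore the following
invariant: a packet whose claim is a $v$ fraction of its weight is still
available with probability exactly $\alpha(v)$. As far as possible, it does so
in those runs in which the packet of slot $t$ is already gone.

\begin{algorithm}[t]
\caption{\SlotHedge.}\label{alg:main}
\DontPrintSemicolon
Set $\packet(\tau)\gets\text{none}$, $\claim(\tau)\gets0$ and
  $\Alive_\tau\gets0$ for every slot $\tau$\;
\For{$t=1,2,\dots$}{
  \For{\textnormal{each packet $p$ released at $t$, in order of nondecreasing
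       deadline}}{
    $\tau\gets$ the earliest slot in $[t,d_p]$ with minimum claim\;
    \If{$w_p>\claim(\tau)$}{
      Set $\packet(\tau)\gets p$, $\claim(\tau)\gets w_p$ and
        $\Alive_\tau\gets1$\;
    }
  }
  $h\gets$ the earliest slot in $[t,\infty)$ with maximum claim\;
  $H_t\gets\claim(h)$\;
  \If{$h\ne t$}{
    Set $a\gets\avail(h)$ and $b\gets\avail(t)$\;
    Set $\claim(h)\gets\claim(t)$, and then $a'\gets\avail(h)$\;
    \If(\tcp*[f]{Case I}){$ab\le a'$}{
      Set $\pi_0\gets(a-a')/(a-ab)$ and $\pi_1\gets0$\;
    }
    \Else(\tcp*[f]{Case II}){
      Set $\pi_0\gets1$ and $\pi_1\gets1-a'/(ab)$\;
    }
    Draw $\mathsf{R}_t$ uniformly from $[0,1)$\;
    \If{\textnormal{$\Alive_h=1$ and $\mathsf{R}_t<\pi_{\Alive_t}$}}{
      Send $\packet(h)$ and set $\Alive_h\gets0$\;
    }
  }
  \If{\textnormal{nothing has been sent in this step and $\Alive_t=1$}}{
    Send $\packet(t)$\;
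  }
}
\end{algorithm}

\begin{lemma}\label{lem:deterministic}
Apart from the bits $\Alive_\tau$ and the draws $\mathsf{R}_t$, all variables
of \SlotHedge depend only on the instance. A claim never exceeds the weight of
the packet in its slot, the numbers $\pi_0$ and $\pi_1$ are well defined and
lie in $[0,1]$, and the algorithm produces a feasible schedule.
\end{lemma}

\begin{lemma}\label{lem:independent}
When the arrivals of step $t$ have been processed, the bits
$(\Alive_\tau)_{\tau\ge t}$ are mutually independent, and
$\Pr(\Alive_\tau=1)=\avail(\tau)$ for every $\tau\ge t$.
\end{lemma}

\noindent
By Lemma~\ref{lem:deterministic}, we can compare the claims with the optimum
without any reference to coin flips. By Lemma~\ref{lem:independent}, the
algorithm knows the joint distribution of its two candidates over all of its
possible runs. Both lemmas are proved in Appendix~\ref{app:algorithm}.

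\subsection{Variable Descriptions}\label{sec:variables}

\begin{itemize}
\item $\packet(\tau)$ is the packet most recently stored in slot $\tau$. It
  stays there even if it is sent early. A packet that is overwritten, or never
  stored, is not considered again.
\item $\claim(\tau)$ starts at the weight of the stored packet, and decreases
  whenever $\tau$ plays the role of $h$.
\item $\avail(\tau)$ abbreviates
  $\alpha\big(\claim(\tau)/w_{\packet(\tau)}\big)$. It is $0$ if the slot is
  empty.
\item $\Alive_\tau$ indicates that slot $\tau$ stores a packet that has not
  been sent in the current run.
\item $H_t$ is the amount credited to the optimum in step $t$.
\item $\pi_j$ is the probability of sending $\packet(h)$, given that it is
  available and that $\Alive_t=j$.
\end{itemize}

\subsection{Case I: The Candidates Do Not Conflict}\label{sec:caseone}

Suppose that $h\ne t$. The invariant requires us to send $\packet(h)$ with
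probability $a-a'$. By Lemma~\ref{lem:independent}, the event that $\packet(h)$
is available and $\packet(t)$ is not has probability $a-ab$. If $ab\le a'$,
this event is large enough, and we send $\packet(h)$ only inside it. The packet
of slot $t$ is sent whenever it is available. Therefore
\begin{equation}\label{eq:caseone}
  \Pr(\packet(h)\text{ is sent})=a-a',\qquad
  \Pr(\packet(t)\text{ is sent})=b.
\end{equation}

\subsection{Case II: The Candidates Conflict}\label{sec:casetwo}

If $ab>a'$, we use all of that event, which leaves us short by $ab-a'$. The
remainder is taken from the event that both packets are available, where
sending $\packet(h)$ makes $\packet(t)$ miss its slot. Since $ab\,\pi_1=ab-a'$,
we get
\begin{equation}\label{eq:casetwo}
  \Pr(\packet(h)\text{ is sent})=a-a',\qquad
  \Pr(\packet(t)\text{ is sent})=a'+(1-a)b.
\end{equation}

\subsection{Intuition for Beating $4/3$}\label{sec:intuition}

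Let $y$ satisfy $\alpha(y)=1/2$. In step~1, release a packet of weight $y$ with
deadline~1 and a packet $p$ of weight~1 with deadline~2. In step~2, release a
packet $q$ of weight~1 with deadline~3. The first step sends $p$ with
probability $1/2$. In the second step we have $H_2=1$, and the invariant
requires us to send $q$ with probability $1/2$.

Suppose that an independent coin chose between $q$ and $p$. With probability
$1/4$ it would point to $p$ after $p$ had been sent, so the expected gain would
be $\frac34H_2$. The same example works for every continuous increasing
availability function, so independent coins cannot give a per-step guarantee
better than $4/3$. \SlotHedge sends $q$ exactly when $p$ is gone, and gains the
full amount $H_2$. This makes the state of $q$ depend on the coin of step~1.
The dependence does no harm, because the only other bit that depends on that
coin belongs to a slot that has now passed.

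\section{Analysis of the Competitive Ratio}\label{sec:analysis}

Section~\ref{sec:outline} derives Theorem~\ref{thm:main} from two lemmas, which
are proved in Sections~\ref{sec:opt} and~\ref{sec:gain}.
Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsection{Outline of the Main Proof}\label{sec:outline}

The first lemma says that the credits pay for the optimum. It is the only place
where agreeability is used.

\begin{lemma}\label{lem:opt}
For every $T$, we have $\OPT_T\le\sum_{t=1}^{T}H_t$.
\end{lemma}

\noindent
The second lemma says that each step earns a fixed fraction of its credit.

\begin{lemma}\label{lem:gain}
For every $t$, we have $\E[\Gain_t]\ge cH_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The schedule is feasible by Lemma~\ref{lem:deterministic}. For every $T$,
Lemmas~\ref{lem:gain} and~\ref{lem:opt} give
$\E[\ALG_T]\ge c\sum_{t\le T}H_t\ge0.79\cdot\OPT_T$.
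\end{proof}

\subsection{Upper Bounding the Optimum}\label{sec:opt}

We consider one weight threshold at a time. Above a fixed threshold, the claims
behave like a queue that admits a packet whenever there is room for it.

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Fix $\theta\ge0$. Call a packet \emph{heavy} if its weight exceeds $\theta$,
and a slot \emph{heavy} if its claim exceeds $\theta$. Call step $t$
\emph{busy} if $H_t>\theta$. Let $n$ denote the number of heavy slots that have
not yet passed. We first determine how $n$ changes.

A claim increases only when a packet is stored, and deadlines are processed in
nondecreasing order. Hence, when packet $p$ is processed, all slots counted by
$n$ lie in $[r_p,d_p]$. If $p$ is not heavy, then $n$ does not change. If $p$
is heavy and $n<d_p-r_p+1$, then the minimum claim in the window is at most
$\theta$. In this case $n$ increases by one, and we call $p$ \emph{admitted}.
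If $p$ is heavy and $n=d_p-r_p+1$, then $n$ does not change, and we call $p$
\emph{blocked}, whether or not it is stored.

The rest of step $t$ copies the claim of slot $t$ to slot $h$, and then slot
$t$ passes. The net effect on the multiset of remaining claims is to delete one
copy of its maximum. So step $t$ is busy exactly if $n\ge1$ after its arrivals.
In a busy step $n$ then decreases by one, and in any other step it stays at
zero.

In particular, every heavy packet is released in a busy step. Let $[t_1,t_2]$
be a maximal interval of busy steps, and let $P$ be the set of heavy packets
released in it. We have $n=0$ before step $t_1$ and after step $t_2$, so
exactly $t_2-t_1+1$ packets of $P$ are admitted. We claim that no schedule
sends more than $t_2-t_1+1$ packets of $P$.

This is clear if no packet of $P$ is blocked. Otherwise let $p$ be the last
blocked packet of $P$. When $p$ is processed, $n$ equals $d_p-r_p+1$ and has
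been decreased $r_p-t_1$ times since the start of step $t_1$. So exactly
$d_p-t_1+1$ packets of $P$ were admitted before $p$. The packets of $P$ up to
and including $p$ all have their windows inside $[t_1,d_p]$, so a schedule
sends at most $d_p-t_1+1$ of them. The packets of $P$ after $p$ are all
admitted, so there are $t_2-d_p$ of them. Adding the two counts proves the
claim.

In steps $1,\dots,T$, a schedule also sends at most $(T-t_1+1)^+$ packets of
$P$, since none of them is released before $t_1$. It therefore sends at most
$|[t_1,t_2]\cap[1,T]|$ of them, where we count integer points. Summing over the
maximal intervals, the number of heavy packets that it sends by step $T$ is at
most $|\{t\le T:H_t>\theta\}|$. Integrating over $\theta\in[0,\infty)$ gives
the lemma.
\end{proof}

\subsection{Lower Bounding the Gain of Each Step}\label{sec:gain}

Case~II reduces to the following inequality, which is the reason for our choice
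of $\alpha$.

\begin{lemma}\label{lem:inequality}
For all $0<y\le v\le1$ and $y\le z\le1$, we have
\[
  F(v,y,z):=\alpha(v)-\alpha(y)
  +\frac{y}{z}\Big(\alpha(y)+\big(1-\alpha(v)\big)\alpha(z)\Big)-cv\ \ge\ 0.
\]
\end{lemma}

\begin{proof}
For fixed $y$ and $z$, the function $F$ is continuous and piecewise affine in
$v$, and its only possible breakpoint is $\mu$. So its minimum over
$v\in[y,1]$ is attained at $v=y$, at $v=1$, or at $v=\mu\ge y$.

\paragraph{Case 1 ($v=y$).}
We have $\alpha(y)+(1-\alpha(y))\alpha(z)\ge\alpha(z)$, and
$\alpha(z)\ge\sigma z$ by~\eqref{eq:slope}. Hence $F\ge(\sigma-c)y\ge0$.

\paragraph{Case 2 ($v=1$).}
Here $F=1-c-\alpha(y)(1-y/z)\ge1-c-\alpha(y)(1-y)$, which is nonnegative
by~\eqref{eq:cap}.

\paragraph{Case 3 ($v=\mu$ and $y\le\mu$).}
Using $\alpha(y)=\sigma y$, $\alpha(\mu)=\sigma\mu$ and $1-\sigma\mu=\mu$, we
obtain
\[
  F=(\sigma-c)\mu-\sigma y+\frac{\sigma y^2}{z}+\mu y\,\frac{\alpha(z)}{z}.
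\]
For $z\in[y,\mu]$ the ratio $\alpha(z)/z$ is constant, so $F$ is decreasing in
$z$. For $z\in[\mu,1]$ the ratio is affine in $1/z$, and so is $F$. It
therefore suffices to check $z=\mu$ and $z=1$:
\begin{align*}
  F(\mu,y,\mu)&=\frac{\sigma}{\mu}\,y^2-\sigma^2\mu\,y+(\sigma-c)\mu,\\
  F(\mu,y,1)&=\sigma y^2-(\sigma-\mu)\,y+(\sigma-c)\mu.
\end{align*}
Recall that $\sigma-c=0.05$ and $0.543<\mu<0.544$. The first quadratic has
discriminant $\sigma(\sigma^3\mu^2-0.2)$, which is negative because
$\sigma^3<0.6$ and $\mu^2<0.3$. The second has discriminant
\[
  (\sigma-\mu)^2-4\sigma(\sigma-c)\mu
  <0.297^2-0.168\cdot0.543<0.089-0.091<0.
\]
Both leading coefficients are positive, so both quadratics are positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $u_h=H_t$ and $u_t$ be the claims of slots $h$ and $t$ after the arrivals
of step $t$. Let $W_h$ and $W_t$ be the weights of their packets, taken to be
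zero for an empty slot. By~\eqref{eq:slope} we have
$\avail(t)\,W_t\ge\sigma u_t$. If $h=t$, Lemma~\ref{lem:independent} therefore
gives $\E[\Gain_t]\ge\sigma H_t\ge cH_t$.

Now let $h\ne t$, and put $v=u_h/W_h$ and $y=u_t/W_h$. Then $a=\alpha(v)$ and
$a'=\alpha(y)$. In Case~I, equations~\eqref{eq:caseone} and~\eqref{eq:slope}
give
\[
  \E[\Gain_t]=(a-a')W_h+bW_t\ge\sigma(u_h-u_t)+\sigma u_t\ge cH_t.
\]
In Case~II we have $b\ge ab>a'\ge0$, so $u_t>0$. Put $z=u_t/W_t\le1$, so that
$b=\alpha(z)$ and $W_t=W_h\,y/z$. From $\alpha(z)>\alpha(y)$ we get $z>y$.
By~\eqref{eq:casetwo} and Lemma~\ref{lem:inequality},
\[
  \E[\Gain_t]=(a-a')W_h+\big(a'+(1-a)b\big)W_t
  =W_h\big(F(v,y,z)+cv\big)\ge cH_t.\qedhere
\]
\end{proof}

\subsection{A Nearly Matching Lower Bound}\label{sec:lower}

The hard instance forces the algorithm to hedge the same packet twice.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
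In step~1, release three packets with deadlines $1,2,3$ and weights $7,2,13$,
respectively. This instance is agreeable, and $\OPT_1=13$, $\OPT_2=20$,
$\OPT_3=22$. Let $x_i$ be the probability that the algorithm sends the packet
of weight $13$ in step $i$. Then
\begin{align*}
  \E[\ALG_1]&\le7+6x_1,\\
  \E[\ALG_2]&\le9+6x_1+11x_2,\\
  \E[\ALG_3]&\le22-7x_1-2x_2.
\end{align*}
The last bound holds because sending that packet in step~1 loses the packet of
weight~7, and sending it in step~2 loses at least one of the other two.
Multiply the three inequalities by $65$, $12$ and $66$, and add them. The
variables cancel, and the right side is $2015$. The same combination of the
optima is $2537$. So for some $T\le3$ we have
$\OPT_T\ge\frac{2537}{2015}\,\E[\ALG_T]$, and $2537/2015>1.259$.
\end{proof}

\section{Arbitrary Deadlines}\label{sec:general}

We now drop agreeability and prove Theorem~\ref{thm:general}. A
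\emph{fractional} schedule sends an amount $x_{p,t}\ge0$ of packet $p$ in each
step $t$ of its window, subject to $\sum_px_{p,t}\le1$ and
$\sum_tx_{p,t}\le1$. It gains $\sum_{p,t}w_px_{p,t}$. The bipartite matching
polytope is integral, so the offline optimum $\OPT$ is the same as for integral
schedules.

In this section claims belong to packets rather than slots. Packet $p$ starts
with claim $u_p=w_p$. Order the packets by deadline, breaking ties by the order
in which they were revealed. In step $t$, scan the released and unexpired
packets in this order. Let $q_1,\dots,q_k$ be those whose claim is positive and
strictly larger than all claims scanned before. Write $\theta_i=u_{q_i}$ and
$\theta_0=0$. We set $H_t=\theta_k$, and we lower $u_{q_i}$ to $\theta_{i-1}$
for every $i$. This is a bumping step in the style of Schensted
insertion~\cite{Sch61}.

The availability function is now the increasing function
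$A\colon[0,1]\to[0,1]$ defined by
\[
  A\big(\zeta e^{1-\zeta}\big)=2\zeta-\zeta^2\qquad\text{for }\zeta\in[0,1].
\]
The \emph{allowance} of $q_i$ in this step is
$\delta_{q_i}=A(\theta_i/w_{q_i})-A(\theta_{i-1}/w_{q_i})$, and all other
packets have allowance zero. The allowances of one packet telescope, so their
sum over all steps is at most~1. The next two lemmas take the place of
Lemmas~\ref{lem:opt} and~\ref{lem:gain}. The third bounds the loss from
rounding. All three are proved in Appendix~\ref{app:general}.

\begin{lemma}\label{lem:general-opt}
We have $\OPT\le\sum_tH_t$.
\end{lemma}

\begin{lemma}\label{lem:general-gain}
In every step $t$ and for every $\beta\ge0$, we have
$\beta+\sum_p\delta_p(w_p-\beta)^+\ge\frac{2}{e}H_t$.
\end{lemma}

\begin{lemma}\label{lem:rounding}
If $\mathsf{S}$ is a sum of independent Bernoulli variables and $m\ge1$, then
$\E[\min\{m,\mathsf{S}\}]\ge\big(1-\frac{1}{2\sqrt m}\big)
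\min\{m,\E[\mathsf{S}]\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Given allowances $\delta_p$, put $D(\omega)=\sum_{p:\,w_p>\omega}\delta_p$.
For $\beta=\min\{\omega\ge0:D(\omega)\le m\}$ we have
\begin{equation}\label{eq:knapsack}
  \int_0^\infty\min\{m,D(\omega)\}\,d\omega
  =m\beta+\sum_p\delta_p(w_p-\beta)^+.
\end{equation}

The fractional algorithm sends the allowances of the current step in order of
decreasing weight, until it has sent one unit or none remain. This is feasible,
and its gain is the left side of~\eqref{eq:knapsack} with $m=1$. By
Lemma~\ref{lem:general-gain} the gain is at least $\frac2eH_t$, so
Lemma~\ref{lem:general-opt} gives the ratio $e/2$.

For bandwidth $m$, split every step into $m$ substeps and update the claims
once per substep. No packet arrives or expires between the substeps of a step,
so all $m$ updates can be computed at its start. Let $\delta_p$ now denote the
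total allowance of $p$ over these substeps, and let $H$ be the total of their
credits. Adding up Lemma~\ref{lem:general-gain} over the substeps, with the
same $\beta$ in each, shows that~\eqref{eq:knapsack} is at least $\frac2eH$.

Each packet draws an independent uniform $\mathsf{U}_p\in[0,1)$ on release. It
is \emph{offered} in the step in which $A(u_p/w_p)$ drops from above
$\mathsf{U}_p$ to at most $\mathsf{U}_p$. The algorithm sends the $m$ heaviest
packets offered in the current step, or all of them if there are fewer. A
packet is offered at most once, and only within its window, so this is
feasible. The claims are deterministic, so in a given step the packets are
offered independently with probabilities $\delta_p$. Let $\mathsf{S}_\omega$ be
the number of offered packets of weight greater than $\omega$. Its mean is
$D(\omega)$, so by Lemma~\ref{lem:rounding} the expected gain of the step is
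\[
  \int_0^\infty\E[\min\{m,\mathsf{S}_\omega\}]\,d\omega
  \ge\Big(1-\frac{1}{2\sqrt m}\Big)\frac2e\,H.
\]
Lemma~\ref{lem:general-opt}, applied to the split instance, gives the stated
ratio. The ratio is decreasing in $m$, and for $m=13$ it is less than
$1.579<e/(e-1)$.
\end{proof}

\section{Conclusion}

Randomized algorithms can beat $4/3$ on agreeable instances. The proof rests on
choosing two candidates without looking at the coins, and then using the coins
to keep the candidates out of each other's way. For algorithms that are
competitive at all times, the optimal ratio lies between $1.259$ and $1.266$.
We have not decided whether the ordinary competitive ratio is $5/4$. By
Theorem~\ref{thm:lower}, an algorithm that attains $5/4$ must sometimes fall
behind that ratio and recover later. For arbitrary deadlines, we leave open
whether the ratio $e/2$ can be attained by an integral algorithm with bandwidth
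one.

\appendix

\section{Missing Analysis from Section~\ref{sec:algorithm}}
\label{app:algorithm}

\subsection{Proof of Lemma~\ref{lem:deterministic}}

\begin{proof}
The bits and the draws are read only in the two tests that decide what to send,
and those tests modify no variable other than a bit. By induction, all other
variables depend only on the instance.

A claim equals the weight of its packet when that packet is stored. If
$h\ne t$, the tie-breaking rule gives $\claim(h)>\claim(t)$, so the update
lowers the claim of $h$. This shows that claims never exceed weights. Since
$\alpha$ is strictly increasing, it also shows that $a>a'\ge0$. In Case~I we
have $0<a-a'\le a-ab$, so $\pi_0\in(0,1]$. In Case~II we have $0\le a'<ab$, so
$\pi_1\in(0,1]$.

A packet $p$ is stored in at most one slot $\tau$, and $\tau\le d_p$. It can be
sent only in a step of $[r_p,\tau]$, and only while $\Alive_\tau=1$. Once it is
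sent, either that bit is cleared or the slot passes. At most one packet is sent
per step, so the schedule is feasible.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:independent}}

\begin{proof}
We show that the stated property of the slots that have not yet passed is
preserved by every operation. Initially all bits and all values $\avail(\tau)$
are zero. When a packet is stored, its slot is deterministic by
Lemma~\ref{lem:deterministic}. The bit of that slot becomes the constant~1, and
its availability becomes $\alpha(1)=1$. The property is preserved.

Now consider the rest of step $t$. If $h=t$, no later slot is modified. If
$h\ne t$, the only later slot that is modified is $h$. The induction hypothesis
shows that $\packet(h)$ is sent with probability
$a\big((1-b)\pi_0+b\pi_1\big)$, which equals $a-a'$ in both cases. So the new
bit $\Alive_h$ is 1 with probability $a'$, and this is the new value of
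$\avail(h)$.

The new bit is a function of the old bits $\Alive_h$ and $\Alive_t$ and of
$\mathsf{R}_t$. This triple is independent of the family
$(\Alive_\tau)_{\tau>t,\,\tau\ne h}$, whose members are mutually independent
and unchanged. Hence the bits of the slots $\tau\ge t+1$ are mutually
independent.
\end{proof}

\section{Missing Analysis from Section~\ref{sec:general}}\label{app:general}

\subsection{Proof of Lemma~\ref{lem:general-opt}}

\begin{proof}
We use the following classical fact~\cite{Glo67}. For unit jobs with integer
release times and deadlines, always running a pending job with the earliest
deadline (EDF) maximizes the number of jobs completed on time.

Fix $\theta\ge0$, and run EDF on the packets of weight greater than $\theta$,
with our tie-breaking order. We claim that its pending packets are always
exactly the released, unexpired packets with $u_p>\theta$. Releases and
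expirations preserve this. If $H_t\le\theta$, both sets are empty and stay
empty during the step. Otherwise let $i$ satisfy
$\theta_{i-1}\le\theta<\theta_i$. The first packet in the scan whose claim
exceeds $\theta$ is $q_i$, so EDF sends $q_i$. The update lowers the claim of
$q_i$ to $\theta_{i-1}\le\theta$. For $j>i$ the new claim of $q_j$ is
$\theta_{j-1}>\theta$, and for $j<i$ its claim was at most $\theta$ already.
This proves the claim.

It follows that EDF sends a packet in step $t$ exactly if $H_t>\theta$. So no
schedule sends more than $|\{t:H_t>\theta\}|$ packets of weight greater than
$\theta$. Integrating over $\theta$ gives the lemma.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:general-gain}}

\begin{proof}
Differentiating the definition of $A$ gives
$A'(\zeta e^{1-\zeta})=\frac2e\,e^{\zeta}$ for $\zeta\in[0,1)$. For
$\theta\in(\theta_{i-1},\theta_i]$, put $w(\theta)=w_{q_i}\ge\theta$, and define
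$\zeta=\zeta(\theta)\in[0,1]$ by $\theta/w(\theta)=\zeta e^{1-\zeta}$. Then
\[
  \sum_p\delta_p(w_p-\beta)^+=\frac2e\int_0^{H_t}g(\theta)\,d\theta,
  \qquad\text{where}\quad
  g(\theta)=e^{\zeta}\Big(1-\frac{\beta}{w(\theta)}\Big)^+
  =\Big(e^{\zeta}-\frac{e\beta}{\theta}\,\zeta\Big)^+.
\]
We bound $g$ from below by a function $g_0$ that does not depend on the
weights.
\begin{itemize}
\item If $\theta\ge e\beta$, then $g(\theta)\ge e^\zeta-\zeta\ge1$. Set
  $g_0(\theta)=1$.
\item If $\beta\le\theta<e\beta$, write $\theta=\beta e^{1-\eta}$ with
  $\eta\in(0,1]$. By convexity $e^\zeta\ge e^\eta(1+\zeta-\eta)$, so
  $g(\theta)\ge e^\zeta-\zeta e^\eta\ge(1-\eta)e^\eta$. Set
  $g_0(\theta)=(1-\eta)e^\eta$.
\item If $\theta<\beta$, set $g_0(\theta)=0$.
\end{itemize}
These formulas define $g_0$ on $(0,\infty)$, and $g_0\le1$ everywhere.
Therefore
\[
  \int_0^{H_t}(1-g_0)\,d\theta\le\int_0^{e\beta}(1-g_0)\,d\theta
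  =e\beta-\int_0^1(1-\eta)e^\eta\cdot\beta e^{1-\eta}\,d\eta=\frac{e\beta}{2}.
\]
We conclude that
$\sum_p\delta_p(w_p-\beta)^+\ge\frac2e\big(H_t-\frac{e\beta}{2}\big)
=\frac2eH_t-\beta$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:rounding}}

\begin{proof}
Lowering the success probabilities can only decrease the left side. We may
therefore assume that $\nu=\E[\mathsf{S}]\le m$. Put $\gamma=m-\nu$. The
variance of $\mathsf{S}$ is at most $\nu$, so the Cauchy--Schwarz inequality
gives
\[
  \E[(\mathsf{S}-m)^+]=\frac{\E|\mathsf{S}-m|-\gamma}{2}
  \le\frac{\sqrt{\nu+\gamma^2}-\gamma}{2}.
\]
Moreover,
\[
  \Big(\gamma+\frac{\nu}{\sqrt m}\Big)^2
  =\gamma^2+\frac{\nu\,(2\gamma\sqrt m+\nu)}{m}
  \ge\gamma^2+\frac{\nu(\gamma+\nu)}{m}=\gamma^2+\nu.
\]
Hence $\E[(\mathsf{S}-m)^+]\le\nu/(2\sqrt m)$. The lemma follows because
$\min\{m,\mathsf{S}\}=\mathsf{S}-(\mathsf{S}-m)^+$.
\end{proof}

\end{document}
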